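# Cross Section Evaluation by Harmonic Summation: The massless case in D dimensions at any multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spinor integration method reduces the four-dimensional phase space of $n$ massless particles to $n-2$ integrals over $[0,1]$, plus possible Feynman parameter integrals, and leaves infrared divergences unregulated. We carry out every integration, for every $n$ and in $D=4-2\epsilon$ dimensions, for the family of integrands that contains the squared Parke–Taylor factor. This family consists of arbitrary powers of $s_{12},s_{23},\dots,s_{n1}$ times an arbitrary polynomial, and each of its integrals is a single hypergeometric series. For integer powers we prove that the $\epsilon$-expansion, normalized to the phase space volume, contains only multiple zeta values. For $1/(s_{12}\cdots s_{n1})$ we obtain an explicit formula of uniform weight, valid for all $n$ and to all orders in $\epsilon$. We also treat $2\to n$ scattering, where colour orderings with adjacent incoming particles give a series that converges in every dimension.

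## 1 Introduction

Tree amplitudes of massless particles are often known for all multiplicities at once, the Parke–Taylor formula [1] being the classic example. Much less is known about their integrals. A total rate requires

$$
I_n(f;K)=\int\prod_{i=1}^n\frac{d^DL_i}{(2\pi)^{D-1}}\,\delta^+(L_i^2)\;(2\pi)^D\delta^D\Big(K-\sum_iL_i\Big)\,f, \tag{1.1}
$$

where $f$ is the squared amplitude. We omit flux and symmetry factors and write $s_{ij}=2L_i\cdot L_j$.

Feng, Huang, Jia, Luo and Wang [2] applied spinor integration to (1.1) in $D=4$. They integrate the momenta one at a time and arrive at $n-2$ integrals over variables $z\in[0,1]$, possibly accompanied by Feynman parameters. Masses were included in [3], again in four dimensions. Two obstacles remain: the number of integrals grows with $n$, and gluon amplitudes give divergent results already at $n=2$.

The spinor geometry of four-dimensional phase space has since been worked out for all $n$ [4]. Dimensionally regulated integrals, however, have been evaluated one multiplicity at a time. The four-particle master integrals of QCD were found in [5]. The five-particle ones were found through weight 12 in [6], by fitting multiple zeta values (MZVs) to high-precision numbers. It was proved recently that the integral over *one* solid angle is polylogarithmic for any number of denominators [7], but that theorem does not cover the remaining integrations. Parke–Taylor amplitudes have been integrated for all $n$ in the multi-Regge approximation [8]. We know of no exact evaluation over the full phase space for arbitrary $n$.

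In this paper we integrate all momenta together and obtain three results.

1. For any $n\ge3$, any exponents $a_i$ and any polynomial $Q$ in the $s_{jk}$, the integral of $Q\prod_i s_{i,i+1}^{a_i}$ is a single series, with no integration left. See (2.8) and (2.9).
2. For integer $a_i$, this integral divided by the phase space volume has an $\epsilon$-expansion in rational combinations of MZVs. For $1/(s_{12}\cdots s_{n1})$ it is given by the uniform-weight formula (4.5).
3. For $2\to n$ scattering, a chain of invariants joining the two incoming momenta integrates to the convergent series (5.6). The other colour orderings of the Parke–Taylor denominator need three integrations, whatever $n$ is.

Several ingredients are known. Trading momentum conservation for an exponential weight is the idea behind RAMBO [9], and is closely related to position-space evaluations of phase space volumes [10]. Gegenbauer expansions are standard for loop integrals [11]. Clerc, Kobayashi, Ørsted and Pevzner [12] evaluated a three-point integral on the sphere as a sum over eigenvalues, and our treatment of the plain cycle is their argument with $n$ points.

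The paper is organized as follows. Section 2 sets up the method. Sections 3, 4 and 5 apply it to polynomial integrands, to the Parke–Taylor decay and to gluon scattering, each with a comparison against results obtained in other ways. Section 6 concludes. Appendix A derives the formula for general numerators, and Appendix B gives the analytic continuation needed for scattering.

### 1.1 The integration over directions

We put $h=D/2-1=1-\epsilon$ and $(c)_k=\Gamma(c+k)/\Gamma(c)$. A null momentum is written $L=\frac t2(1,e)$, with $e$ a unit vector in $2h+1$ dimensions. Then

$$
[dL]\equiv\frac{2}{\pi^h}\,d^DL\,\delta^+(L^2)=\frac{\Gamma(h)}{\Gamma(2h)}\,t^{2h-1}dt\,d\sigma(e),\qquad
s_{ij}=t_it_j\chi_{ij},\qquad \chi_{ij}=\frac{1-e_i\cdot e_j}{2}. \tag{1.2}
$$

Here $d\sigma$ is the normalized measure on the sphere. We write $\langle\cdots\rangle$ for the average over all directions and $\langle\cdots\rangle_i$ for the average over $e_i$ alone. A single $\chi$ is distributed on $[0,1]$ with weight $[\chi(1-\chi)]^{h-1}$, so

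$$
\mu_0(a)\equiv\langle\chi^a\rangle=\frac{(h)_a}{(2h)_a}. \tag{1.3}
$$

**Dimensional regularization:** For sufficiently large real $D$, the usual $D$-dimensional integral is an ordinary integral over scalar products, with a positive Gram-determinant weight. Lorentz invariance and Fubini's theorem hold for it [13]. For given exponents we take $h$ so large that each $\chi_{ij}^{a}$ has as many finite moments as needed. Hölder's inequality then gives absolute convergence, and continuity in any directions that are held fixed. All formulas are derived in this range and then continued analytically in $h$ and the exponents.

**Gegenbauer expansion:** We use the following standard facts [14]. Define

$$
G_\ell(\chi)={}_2F_1(-\ell,\ell+2h-1;h;\chi),\qquad N_\ell=\frac{2\ell+2h-1}{2h-1}\,\frac{(2h-1)_\ell}{\ell!}. \tag{1.4}
$$

The polynomials $G_\ell$ are complete and orthogonal, with $\langle G_\ell^2\rangle=1/N_\ell$. On $[0,1]$ they satisfy $|G_\ell|\le G_\ell(0)=1$ and $G_\ell(1-\chi)=(-1)^\ell G_\ell(\chi)$. The coefficients $\hat\varphi_\ell=\langle\varphi\,G_\ell\rangle$ of a function $\varphi(\chi)$ can be read off from the Funk–Hecke formula

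$$
\big\langle\varphi(\chi_{12})\,(\xi\cdot e_1)^\ell\big\rangle_1=\hat\varphi_\ell\,(\xi\cdot e_2)^\ell, \tag{1.5}
$$

where $\xi$ is a complex vector with $\xi^2=0$. If $\varphi$ is continuous and $\sum_\ell N_\ell|\hat\varphi_\ell|<\infty$, then everywhere on $[0,1]$

$$
\varphi(\chi)=\sum_{\ell\ge0}N_\ell\,\hat\varphi_\ell\,G_\ell(\chi). \tag{1.6}
$$

## 2 Summation method for the physical phase space

We remove a constant by writing

$$
I_n=2\pi\,(4\pi)^{-(n-1)D/2}R_n,\qquad R_n(f;K)=\frac{\pi^h}{2}\int\prod_i[dL_i]\,\delta^D\Big(K-\sum_iL_i\Big)f. \tag{2.1}
$$

We first integrate the energies, and then the directions.

### 2.1 The integration over all energies

Consider a monomial $f=\prod_{i<j}s_{ij}^{a_{ij}}$. Let $\alpha_i$ be its degree in $L_i$, and put $\nu=nh+\sum_{i<j}a_{ij}$. For $x$ in the forward cone, the Laplace transform in $K$ removes the delta function:

$$
F(x)\equiv\frac{2}{\pi^h}\int d^DK\,e^{-2x\cdot K}R_n(f;K)=\int\prod_i[dL_i]\,e^{-2x\cdot L_i}\,f. \tag{2.2}
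$$

We evaluate both sides at $x=(1,0,\dots,0)$. On the right, (1.2) shows that the $t_i$-integrals factorize, and each gives $\Gamma(h)(2h)_{\alpha_i}$.

On the left, Lorentz invariance and scaling imply that $R_n$ is a constant times $(K^2)^{\nu-h-1}$. In light-cone components, $K^2=K^+K^--K_\perp^2$ and $d^DK=\frac12dK^+dK^-d^{2h}K_\perp$. Integrating first over $K_\perp$ gives

$$
\frac{2}{\pi^h}\int_{K^2>0,\,K^0>0} d^DK\,(K^2)^{\nu-h-1}e^{-K^+-K^-}=\Gamma(\nu)\Gamma(\nu-h).
$$

Comparing the two sides, we find

$$
R_n(f;K)=\frac{(K^2)^{\nu-h-1}}{\Gamma(\nu)\Gamma(\nu-h)}\;\prod_{i=1}^n\Gamma(h)(2h)_{\alpha_i}\;\Big\langle\prod_{i<j}\chi_{ij}^{a_{ij}}\Big\rangle. \tag{2.3}
$$

No $z$-integration remains, and the $n$ directions are unconstrained and independent.

Draw a graph with an edge $ij$ whenever $a_{ij}\neq0$. If the graph consists of two parts that share at most one vertex, the average factorizes. Indeed, by rotation invariance, the average of one part does not depend on the shared direction. In particular, a forest gives $\prod\mu_0(a_{ij})$. The first nontrivial graph is a cycle, which is what a colour-ordered amplitude produces.

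### 2.2 Arbitrary number of outgoing particles on a cycle

For a null vector $L_2$, Lorentz invariance and scaling give

$$
\int[dL_1]\,e^{-2x\cdot L_1}\,s_{12}^{\,a}\;\propto\;(2x\cdot L_2)^a\,(x^2)^{-h-a}.
$$

Put $x=(1,y)$, integrate over $t_1$, and fix the constant at $y=0$. The result is

$$
\big\langle\chi_{12}^a\,(1-y\cdot e_1)^{-2h-a}\big\rangle_1=\mu_0(a)\,(1-y\cdot e_2)^a\,(1-y^2)^{-h-a}. \tag{2.4}
$$

This is an identity of power series in $y$, so we may take $y$ proportional to a null vector $\xi$. Comparison with (1.5) gives the well-known Gegenbauer coefficients of $\chi^a$:

$$
\mu_\ell(a)=\mu_0(a)\,\frac{(-a)_\ell}{(2h+a)_\ell}. \tag{2.5}
$$

Now take an open chain $\chi_{01}^{a_0}\chi_{12}^{a_1}\cdots\chi_{k,k+1}^{a_k}$ with $k\ge1$, and average over its inner directions. The result is a continuous function $\varphi$ of $\chi=\chi_{0,k+1}$. Applying (1.5) once for each edge shows that $\hat\varphi_\ell=\prod_i\mu_\ell(a_i)$. Since $N_\ell=O(\ell^{2h-1})$ and $\mu_\ell(a)=O(\ell^{-2h-2a})$, formula (1.6) applies for large $h$:

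$$
\varphi(\chi)=\sum_{\ell\ge0}N_\ell\prod_{i=0}^k\mu_\ell(a_i)\;G_\ell(\chi). \tag{2.6}
$$

A cycle is a chain whose two ends coincide, that is, $\chi=0$. With indices modulo $n$, this gives

$$
\Big\langle\prod_{i=1}^n\chi_{i,i+1}^{a_i}\Big\rangle=\sum_{\ell\ge0}N_\ell\prod_{i=1}^n\mu_\ell(a_i). \tag{2.7}
$$

We insert this in (2.3), with $\alpha_i=a_{i-1}+a_i$ and $\nu=nh+\sum_ia_i$. For every $n\geq3$,

$$
\boxed{\;R_n\Big(\prod_is_{i,i+1}^{a_i};K\Big)=\frac{(K^2)^{\nu-h-1}}{\Gamma(\nu)\Gamma(\nu-h)}\prod_{i=1}^n\frac{\Gamma(2h+a_{i-1}+a_i)\,\Gamma(h+a_i)}{\Gamma(2h+a_i)}\;\sum_{\ell\ge0}N_\ell\prod_{i=1}^n\frac{(-a_i)_\ell}{(2h+a_i)_\ell}\;} \tag{2.8}
$$

The sum is a very-well-poised ${}_{n+2}F_{n+1}$ at unit argument, and it converges for $\mathrm{Re}\,(\nu-h)>0$. Each additional particle adds one factor to the summand.

### 2.3 Arbitrary numerators

A numerator adds edges between non-adjacent particles, and the graph can become arbitrarily complicated. Nevertheless a single sum is still enough.

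Let $Q$ be a polynomial of degree $d$ in the $\chi_{jk}$, with rational coefficients, and put $q=2d$. In Appendix A we prove that

$$
\boxed{\;\Big\langle Q\prod_{i=1}^n\chi_{i,i+1}^{a_i}\Big\rangle=\sum_{\ell\ge0}N_\ell\,W_Q(\ell)\prod_{i=1}^n\mu_0(a_i)\,\frac{(-a_i)_{\ell-q}}{(2h+a_i)_{\ell+q}}\;} \tag{2.9}
$$

Here $W_Q$ is a polynomial in $\ell$, $h$ and the $a_i$, with rational coefficients. It is obtained by applying the finite formula (A.1) once for each edge of the cycle. For integer $a_i$, the terms with $\ell<q$ are understood as limits, which are finite. Equations (2.3) and (2.9) together integrate any polynomial in the $s_{jk}$ times $\prod_i s_{i,i+1}^{a_i}$, monomial by monomial.

## 3 Example one: polynomial integrands in 4D

We begin with $h=1$, where we can compare with [2]. Here $(2h)_\alpha=(\alpha+1)!$, $\mu_0(a)=1/(a+1)$ and $N_\ell=2\ell+1$.

### 3.1 The example with $f=s_{13}^2s_{23}$

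**Summation method:** For $n=3$ the graph is a tree, with $\alpha_i=(2,1,3)$ and $\nu=6$. Equation (2.3) gives

$$
R_3=\frac{3!\,2!\,4!}{5!\,4!}\cdot\frac13\cdot\frac12\,(K^2)^4=\frac{(K^2)^4}{60},\qquad I_3=\frac{(K^2)^4}{960\,(2\pi)^3}. \tag{3.1}
$$

**Spinor integration method:** The same value is found in section 4.3 of [2].

### 3.2 The example with $f=s_{12}s_{23}\cdots s_{n1}$

**Summation method:** With all $a_i=1$, only $\ell=0,1$ contribute to (2.8). Thus

$$
R_n=\frac{3^n+3(-1)^n}{(2n-1)!\,(2n-2)!}\,(K^2)^{2n-2}. \tag{3.2}
$$

**Spinor integration method:** The case $n=4$ is the most involved example in [2], with the result $I_4=(K^2)^6/[2764800\,(2\pi)^5]$. Equation (3.2) gives $R_4=(K^2)^6/43200$. Since $I_4=R_4/[64(2\pi)^5]$, the two agree.

## 4 Example two: the Parke–Taylor decay

We now consider

$$
f_{\rm PT}=\frac1{s_{12}s_{23}\cdots s_{n1}}.
$$

Up to a constant and a power of $K^2$, this is the squared colour-ordered amplitude for a Higgs boson to decay into $n$ gluons of equal helicity, in the heavy-top limit [15]. With numerators $s_{jk}^4$ and $s_{jk}^2$ it gives the squared MHV amplitudes of [15] and the squared MHV form factors of [16]. We continue these expressions to $D$ dimensions as the same functions of the $s_{ij}$.

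### 4.1 The result for all $n$

Put $m=n-1$ and $\eta=-2\epsilon$, and define

$$
w_\ell=\Big[\frac{\ell!}{(1+\eta)_\ell}\Big]^m=\prod_{j=1}^\ell\Big(1-\frac{2\epsilon}{j}\Big)^{-m},\qquad Z_k=\sum_{\ell\ge1}\frac{w_\ell}{\ell^k}.
$$

With all $a_i=-1$, equation (2.8) becomes

$$
R_n=\frac{(K^2)^{-2-m\epsilon}}{\Gamma(-n\epsilon)\Gamma(-1-m\epsilon)}\Big[\frac{\Gamma(1-\epsilon)}{2\epsilon^2}\Big]^n\frac{T}{1-2\epsilon},\qquad T=\sum_{\ell\ge0}(2\ell+1+\eta)\,w_\ell. \tag{4.1}
$$

Since $w_\ell$ behaves as $\ell^{-m\eta}$, the sum $T$ converges only for $m\eta>2$. We have to continue it to $\eta=0$.

Note that $w_{\ell-1}=(1+\eta/\ell)^m\,w_\ell$. Hence for any polynomial $p$ and large enough $\eta$, the following sum telescopes:

$$
\sum_{\ell\ge1}w_\ell\Big[\Big(1+\frac\eta\ell\Big)^mp(\ell)-p(\ell+1)\Big]=p(1). \tag{4.2}
$$

We choose

$$
p(\ell)=\ell^2-\frac{m-2}{2}\,\eta\,\ell+\frac{(m-1)(m-2)}{12}\,\eta^2 .
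$$

The non-negative powers of $\ell$ in the bracket of (4.2) then add up to $\frac12(m\eta-2)(2\ell+1+\eta)$. For $k\ge1$, the coefficient of $\eta^{k+2}/\ell^k$ is

$$
\binom m{k+2}-\frac{m-2}2\binom m{k+1}+\frac{(m-1)(m-2)}{12}\binom mk=\frac{n(n+1)}{12}\binom mk\frac{(k-1)(k-2)}{(k+1)(k+2)}. \tag{4.3}
$$

It vanishes for $k=1,2$. We add the term with $\ell=0$ to complete $T$, and use

$$
p(1)+\tfrac12(m\eta-2)(1+\eta)=\tfrac1{12}\,n(n+1)\,\eta^2.
$$

This gives

$$
T=\frac{n(n+1)\,\eta^2}{6(m\eta-2)}\,B_n(\epsilon),\qquad
B_n(\epsilon)=1-\sum_{k=3}^{n-1}\binom{n-1}k\frac{(k-1)(k-2)}{(k+1)(k+2)}\,(-2\epsilon)^k\,Z_k. \tag{4.4}
$$

Each $Z_k$ with $k\geq3$ converges and is holomorphic for $\mathrm{Re}\,\epsilon<1/m$. So (4.4) is the required continuation. Substituting it in (4.1), we obtain for all $n\ge3$

$$
\boxed{\;R_n(f_{\rm PT};K)=\frac{n^2(n^2-1)}{3\cdot2^n\,\epsilon^{2n-4}}\;\frac{(K^2)^{-2-(n-1)\epsilon}}{1-2\epsilon}\;\frac{\Gamma(1-\epsilon)^n\;B_n(\epsilon)}{\Gamma(1-n\epsilon)\,\Gamma(1-(n-1)\epsilon)}\;} \tag{4.5}
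$$

### 4.2 The divergent behavior

Equation (4.5) displays all soft and collinear poles. For $n=3,4,5,6$ the leading ones are

$$
\frac3{\epsilon^2},\qquad\frac5{\epsilon^4},\qquad\frac{25}{4\epsilon^6},\qquad\frac{105}{16\epsilon^8}.
$$

Every further order is explicit. Let $\zeta(k_1,\dots,k_r)=\sum_{j_1>\dots>j_r\ge1}j_1^{-k_1}\cdots j_r^{-k_r}$. Expanding each factor of $w_\ell$ by the binomial theorem gives

$$
Z_k=\zeta_k+\sum_{r\ge1}\ \sum_{k_1,\dots,k_r\ge1}\ \prod_{i=1}^r\Big[\binom{m+k_i-1}{k_i}(2\epsilon)^{k_i}\Big]\Big(\zeta(k,k_1,\dots,k_r)+\zeta(k+k_1,k_2,\dots,k_r)\Big). \tag{4.6}
$$

The Gamma functions in (4.5) combine to

$$
e^{-(n-1)\gamma_E\epsilon}\,\exp\sum_{k\ge2}\frac{n-n^k-(n-1)^k}{k}\,\zeta_k\,\epsilon^k .
$$

It follows that, at $K^2=1$, *the coefficient of $\epsilon^j$ in $e^{(n-1)\gamma_E\epsilon}(1-2\epsilon)\,\epsilon^{2n-4}R_n(f_{\rm PT};K)$ is a rational combination of MZVs of weight exactly $j$, for all $n$ and $j$.*

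Through weight five, the classical Euler sums reduce (4.6) to

$$
Z_3=\zeta_3+\tfrac52m\,\zeta_4\,\epsilon+\big[m(7m-9)\zeta_5-2m(m-3)\zeta_2\zeta_3\big]\epsilon^2+\dots,\qquad Z_4=\zeta_4+2m(3\zeta_5-\zeta_2\zeta_3)\,\epsilon+\dots
$$

Therefore

$$
B_n=1+\binom{n-1}3\Big[\frac45\,\zeta_3\,\epsilon^3+\frac{6(n+1)}5\,\zeta_4\,\epsilon^4+\frac{4(11n^2+13n+24)}{35}\,\zeta_5\,\epsilon^5\Big]+O(\epsilon^6). \tag{4.7}
$$

**Comparison for four particles:** The case $n=4$ is the master integral $R_{8,a}$ of [5]. Dividing by the normalization factor used there amounts to multiplying our $R_4$ by $\Gamma(1-\epsilon)\Gamma(2-2\epsilon)$. At $K^2=1$ we get

$$
\frac5{\epsilon^4}\,\frac{\Gamma(1-\epsilon)^5\,\Gamma(1-2\epsilon)}{\Gamma(1-3\epsilon)\Gamma(1-4\epsilon)}\,B_4
=\frac5{\epsilon^4}-\frac{40\zeta_2}{\epsilon^2}-\frac{126\zeta_3}\epsilon+14\zeta_2^2+(1008\zeta_2\zeta_3-1086\zeta_5)\,\epsilon+\dots
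$$

This agrees with eq. (4.18) of [5], and at order $\epsilon$ with section 3.1 of [6].

**Comparison for five particles:** Take $f=1/(s_{12}s_{23}s_{34}s_{41})$ with a fifth particle on which $f$ does not depend. In $D=6$ the sum in (2.8) is

$$
\frac83\sum_{k\ge1}\frac{2k+1}{k^3(k+1)^3}=\frac{16}3(\zeta_3-1).
$$

At $K^2=1$, equation (2.3) then gives $R_5(f)/R_5(1)=846720\,(\zeta_3-1)\approx171085.62$. This is the $D=6$ value listed for $F_2/F_1$ in Table 2 of [6].

### 4.3 Arbitrary integer powers and numerators

Let $f$ be any monomial in the $s_{jk}$ times $\prod_is_{i,i+1}^{a_i}$, with integer $a_i$, and set $K^2=1$. By (2.3), the ratio $R_n(f)/R_n(1)$ is a rational function of $\epsilon$ times the series (2.9). Each term of that series is rational in $\epsilon$. If some $a_i\ge0$, the series terminates and the ratio is rational.

Suppose now that all $a_i<0$. Set aside finitely many initial terms and an overall rational function of $\epsilon$. The summand is then $\rho(\ell)\,w_\ell$, where $\rho$ is a polynomial in $\ell$ and $\eta$ divided by factors $\ell+j$ and $\ell+j+\eta$, with integers $j$. Expanding at large $\ell$, we write

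$$
\rho(\ell)=\sum_{k=-1}^{M}c_k(\eta)\,\ell^k+\tilde\rho(\ell).
$$

The $c_k$ are polynomials, and $\tilde\rho=O(\ell^{-2})$ locally uniformly in $\eta$.

The sum of $\tilde\rho\,w_\ell$ converges locally uniformly for $\mathrm{Re}\,\eta>-1/m$, so it can be expanded term by term at $\eta=0$. Each Taylor coefficient is a convergent sum of nested harmonic sums times rational functions of $\ell$ with integer poles. Such sums are rational combinations of $1$ and MZVs [17].

The remaining terms give the sums $Z_{-k}$ with $k\ge-1$, up to finitely many rational terms. For these we use (4.2) with $p=\ell^{k+1}$. The bracket equals $(m\eta-k-1)\,\ell^k$ plus lower powers of $\ell$. By induction on $k$, each $Z_{-k}$ is a combination of $1,Z_2,\dots,Z_m$ with coefficients rational in $\eta$. These last sums are expanded by (4.6).

We have proved the following. *For every $n\geq3$, let $f$ be a rational function of the $s_{jk}$, with rational coefficients, whose denominator is a product of powers of the adjacent invariants $s_{i,i+1}$. Then at $K^2=1$ every Laurent coefficient of $I_n(f;K)/I_n(1;K)$ at $\epsilon=0$ is a rational combination of $1$ and MZVs.*

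## 5 Example three: scattering into $n$ gluons

In a scattering process, $f$ also depends on two incoming null momenta $P_1$ and $P_2$, with $K=P_1+P_2$. We choose units with $2P_1\cdot P_2=1$ and write $L_0=P_1$, $L_{n+1}=P_2$.

When all incoming and outgoing gluons have the same helicity, the squared colour-ordered amplitude is the inverse of the cyclic product of $n+2$ invariants [1]. If $P_1$ and $P_2$ are adjacent in the colour ordering, this product is one chain from $P_1$ to $P_2$. Otherwise it consists of two chains. We allow each edge an arbitrary exponent, negative to begin with, and define $\alpha_i$ and $\nu$ as in section 2.1.

### 5.1 The inversion at $K=P_1+P_2$

We first let $K$ vary independently of $P_1$ and $P_2$. Integrating the energies in the rest frame of $x$, as in section 2.1, gives

$$
F(x)=C\,(x^2)^{-\nu}(2x\cdot P_1)^{\alpha_0}(2x\cdot P_2)^{\alpha_{n+1}}\,\varphi(\chi),\qquad\chi=\frac{x^2}{(2x\cdot P_1)(2x\cdot P_2)}. \tag{5.1}
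$$

Here $C=\prod_{i=1}^n\Gamma(h)(2h)_{\alpha_i}$, and $\varphi$ is the average over the $n$ outgoing directions. For one chain, $\varphi$ is (2.6). For two chains it is the product of two such functions. Appendix B shows that $\varphi$ continues analytically to $\mathrm{Re}\,\chi>\frac12$, and that for real $\chi\to\infty$ it is bounded by a power of $\chi$ that does not depend on $h$.

Write $K=K^+P_1+K^-P_2+K_\perp$ and $x=P_1+P_2+x_\perp$. The Laplace transform is holomorphic for $|\mathrm{Re}\,x_\perp|<1$. We may therefore set $x_\perp=iy$ with $y$ real, so that $\chi=1+y^2$:

$$
C\,\chi^{-\nu}\varphi(\chi)=\frac1{\pi^h}\int d^{2h}K_\perp\,e^{2iy\cdot K_\perp}\int dK^+dK^-\,e^{-K^+-K^-}R_n(f;K). \tag{5.2}
$$

This is a Fourier transform in $K_\perp$, which we invert at $K_\perp=0$. For $n\ge2$ and large $h$, the left side is integrable in $y$. The function being transformed is integrable and continuous. To see the continuity, note that $R_n$ equals $(K^2)^{\nu-h-1-\alpha_0-\alpha_{n+1}}(K^-)^{\alpha_0}(K^+)^{\alpha_{n+1}}$ times a continuous function of the angle between $P_1$ and $P_2$ in the rest frame of $K$. Since $K^2\le K^+K^-$, dominated convergence applies.

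At $K_\perp=0$, rescaling $P_1$ and $P_2$ gives

$$
R_n(f;K)=(K^+)^{\beta-\alpha_0-1}(K^-)^{\beta-\alpha_{n+1}-1}R_n(f;P_1+P_2),\qquad\beta\equiv\nu-h.
$$

Integrating (5.2) over $y$, we therefore obtain

$$
R_n(f;P_1+P_2)=\frac{C}{\Gamma(h)\,\Gamma(\beta-\alpha_0)\,\Gamma(\beta-\alpha_{n+1})}\int_1^\infty d\chi\,(\chi-1)^{h-1}\chi^{-\nu}\,\varphi(\chi). \tag{5.3}
$$

Each chain in $\varphi$ is given by the single contour integral (B.2). Thus every colour ordering needs at most three integrations, for any $n$.

### 5.2 Adjacent incoming particles

For one chain, $f=\prod_{i=0}^ns_{i,i+1}^{a_i}$, all integrations can be done. We have $\alpha_0=a_0$ and $\alpha_{n+1}=a_n$. Insert (B.2) in (5.3) and integrate over $\chi$ with (B.3). This gives

$$
R_n=\mathcal N\int_{c-i\infty}^{c+i\infty}\frac{dJ}{2\pi i}\,\frac{\pi^2\,V(J)}{\sin\pi J\,\sin\pi(J-\beta)},\qquad\max_ia_i<c<0, \tag{5.4}
$$

where

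$$
\begin{aligned}
V(J)&=(2J+2h-1)\,\frac{\Gamma(J+2h-1)\,\Gamma(J+\beta+2h-1)}{\Gamma(J+1)\,\Gamma(J+1-\beta)}\prod_{i=0}^n\frac{\Gamma(J-a_i)}{\Gamma(J+2h+a_i)},\\
\mathcal N&=\frac{\prod_{i=1}^n\Gamma(2h+a_{i-1}+a_i)\;\prod_{i=0}^n\Gamma(h+a_i)/\Gamma(-a_i)}{\Gamma(h)\,\Gamma(\beta+h)\,\Gamma(\beta+2h-1)\,\Gamma(\beta-a_0)\,\Gamma(\beta-a_n)}.
\end{aligned} \tag{5.5}
$$

Since $\beta=(n-1)h+\sum_ia_i$, Stirling's formula gives $V(J)\sim2J^{-3}$, independently of $n$, $h$ and the $a_i$. We can thus close the contour to the right. For non-integer $\beta$ the poles are simple and lie at $J=\ell$ and $J=\ell+\beta$. Their residues give

$$
\boxed{\;R_n\Big(\prod_{i=0}^ns_{i,i+1}^{a_i};P_1+P_2\Big)=\frac{\pi\,\mathcal N}{\sin\pi\beta}\sum_{\ell\ge0}\big[V(\ell)-V(\ell+\beta)\big]\;} \tag{5.6}
$$

The series converges locally uniformly in all parameters, away from the poles of its terms. It is therefore the meromorphic continuation to every dimension and all exponents. The Parke–Taylor integrand corresponds to $a_i=-1$ and $\beta=-2-(n-1)\epsilon$.

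**Momentum integration method:** For $n=2$ we have $s_{12}=1$ and $s_{01}=s_{23}=(1-\cos\theta)/2$, where $\theta$ is the scattering angle. Direct integration gives

$$
R_2=\frac{\Gamma(h+a_0+a_2)}{\Gamma(2h+a_0+a_2)}. \tag{5.7}
$$

**Summation method:** As $a_1\to0$, only the term $V(0)$ survives in (5.6), and it reproduces (5.7). For a test involving both series, take $h=1$, $a_0=a_2=\frac12$ and $a_1=-\frac12$. Then

$$
\beta=\frac32,\qquad \mathcal N=\frac1{9\pi},\qquad V(J)=\frac{2}{(J-\frac12)(J+\frac12)(J+\frac32)}.
$$

Both sums telescope, with $\sum_\ell V(\ell)=-4$ and $\sum_\ell V(\ell+\beta)=\frac12$. Hence $R_2=\frac12$, in agreement with (5.7).

## 6 Conclusion

We have integrated the Parke–Taylor family over the full massless phase space, for any number of particles and in any dimension. For this family, the $n-2$ integrations and the Feynman parameters of [2] are replaced by one sum, and the infrared divergences appear as explicit poles in $\epsilon$. Formula (4.5) extends the four-particle master integral $R_{8,a}$ of [5] to all multiplicities, with uniform weight proved at every order. Section 4.3 shows that, relative to the volume, no constants beyond MZVs occur anywhere in the family. Section 5 extends the evaluation to two incoming particles.

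The results have a definite scope. Denominators with three or more momenta, such as $(L_1+L_2+L_3)^2$, do not factorize into energies and angles. Our formulas therefore do not replace the complete sets of master integrals in [5, 6], and they do not cover general non-MHV amplitudes. We have also not treated masses, phase space cuts or interference between different colour orderings. Finally, the integrals found here are ingredients of infrared-safe rates, and must be combined with the other helicity configurations and with virtual corrections.

## A The single sum for an arbitrary numerator

In this appendix we prove (2.9). In (2.4), put $y=\tau\xi+b$, where $\xi^2=0$ and $b$ is an arbitrary vector. Extracting the terms of degree $\ell$ in $\tau$ and degree $k$ in $b$ gives

$$
\begin{aligned}
\big\langle\chi_{12}^a\,(\xi\cdot e_1)^\ell(b\cdot e_1)^k\big\rangle_1=\frac{\mu_0(a)}{(2h+a)_{\ell+k}}\sum_{i+2j\le k}&\binom\ell i\,\frac{k!\,(h+a)_{i+j}\,(-a)_{\ell+k-2i-2j}}{j!\,(k-i-2j)!}\\
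&\times(2\xi\cdot b)^i\,(b^2)^j\,(\xi\cdot e_2)^{\ell-i}\,(b\cdot e_2)^{k-i-2j}.
\end{aligned} \tag{A.1}
$$

Differentiating in $b$ turns this into a formula for $k$ factors $e_1^\mu$ with free indices.

By linearity, we may take $Q$ to be a product of at most $d$ scalar products $e_j\cdot e_k$. It then contains at most $q$ vector factors. Open the cycle at particle $n$ by introducing a second copy $e_0$ of $e_n$, which appears only in the edge to particle 1:

$$
\varphi(\chi_{0n})=\big\langle Q\,\chi_{01}^{a_n}\chi_{12}^{a_1}\cdots\chi_{n-1,n}^{a_{n-1}}\big\rangle_{1,\dots,n-1}.
$$

The left side of (2.9) is $\varphi(0)$.

We compute $\hat\varphi_\ell$ from (1.5). Multiply by $(\xi\cdot e_0)^\ell$ and average over $e_0,e_1,\dots,e_{n-1}$ in turn, keeping the vector indices of $Q$ free until the end. Let $e$ be the direction about to be averaged. We claim that, apart from the next edge, each term consists of:

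- a factor $(\xi\cdot e)^{\ell-s}$;
- a tensor built from $s$ factors $\xi^\mu$, $k$ factors $e^\mu$ and Kronecker deltas, with $s+k\le q$.

This holds at the first step, with $s=k=0$. Formula (A.1), with $\ell-s$ in place of $\ell$, preserves both this form and the rank of the tensor. The rank increases only when we include the factors of $Q$ belonging to the next direction, so it never exceeds $q$. This proves the claim.

Each step produces a polynomial in $\ell$, $h$ and $a$, multiplied by

$$
\mu_0(a)\,\frac{(-a)_{\ell-s+k-2i-2j}}{(2h+a)_{\ell-s+k}},\qquad i+2j\le k.
$$

The index in the numerator is at least $\ell-s-k\ge\ell-q$, and the index in the denominator is at most $\ell+q$. So this factor is a polynomial times $\mu_0(a)(-a)_{\ell-q}/(2h+a)_{\ell+q}$.

After $n$ steps we contract the indices, using $\xi^2=0$, $e_n^2=1$ and $\delta^\mu_\mu=2h+1$. Every surviving term is proportional to $(\xi\cdot e_n)^\ell$. Hence

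$$
\hat\varphi_\ell=W_Q(\ell)\prod_{i=1}^n\mu_0(a_i)\,\frac{(-a_i)_{\ell-q}}{(2h+a_i)_{\ell+q}},
$$

with $W_Q$ a polynomial. The binomial coefficients in (A.1) vanish whenever a negative power of $\xi\cdot e$ would occur. The formula therefore holds also for $\ell<q$, and its limits at integer $a_i$ are finite and rational in $h$.

The degree of $W_Q$ is bounded in terms of $n$ and $q$ alone. Thus $\sum_\ell N_\ell|\hat\varphi_\ell|$ converges for large $h$, and (1.6) at $\chi=0$ gives (2.9).

## B The chain as an integral in the complex plane

Here we continue (2.6) beyond $\chi=1$ by a Sommerfeld–Watson transformation. We assume $a_i<0$, fix $c$ with $\max_ia_i<c<0$, and take $h$ large.

Definitions (1.4) and (2.5) extend to a complex degree $J$. The product $N_J\prod_i\mu_J(a_i)$ is holomorphic for $\mathrm{Re}\,J\ge c$, and for large $h$ it is $O(|J|^{-2})$ there. With $\kappa=2\chi-1$ and $\mathrm{Re}\,\kappa>0$, Laplace's integral for the Gegenbauer function reads

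$$
G_J(1-\chi)=\frac{\int_0^\pi d\omega\,(\sin\omega)^{2h-2}\big(\kappa+\sqrt{\kappa^2-1}\,\cos\omega\big)^J}{\int_0^\pi d\omega\,(\sin\omega)^{2h-2}}. \tag{B.1}
$$

The base of the power has positive real part. On the line $\mathrm{Re}\,J=c$ we therefore have $G_J=O(e^{\pi|\mathrm{Im}J|/2})$, locally uniformly in $\chi$. Consequently the integral

$$
\varphi(\chi)=\int_{c-i\infty}^{c+i\infty}\frac{dJ}{2\pi i}\,\frac{-\pi}{\sin\pi J}\,N_J\prod_i\mu_J(a_i)\;G_J(1-\chi) \tag{B.2}
$$

converges and is holomorphic for $\mathrm{Re}\,\chi>\frac12$.

For $\frac12<\chi\le1$, the modulus of the base in (B.1) lies between $\kappa$ and $1$. The bound on $G_J$ then holds throughout $\mathrm{Re}\,J\ge c$, and we may close the contour to the right along arcs through half-integers. Because $G_\ell(1-\chi)=(-1)^\ell G_\ell(\chi)$, the residues at $J=\ell$ sum to (2.6). So (B.2) is the analytic continuation of the chain.

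For real $\chi\ge1$, the base lies between $1/(2\kappa)$ and $2\kappa$. Hence $|G_J|\le(2\kappa)^{|c|}$ on the contour. This gives the growth bound used in section 5.1. It also shows that the double integral over $\chi$ and $J$ in section 5.2 converges absolutely.

It remains to integrate over $\chi$. Put $u=(\chi-1)/\chi$. Pfaff's transformation gives $G_J(1-\chi)=\chi^J\,{}_2F_1(-J,1-h-J;h;u)$. Integrating this series term by term and applying Gauss's sum, we find

$$
\begin{aligned}
\int_1^\infty d\chi\,(\chi-1)^{h-1}\chi^{-\nu}G_J(1-\chi)&=\frac{\Gamma(h)\Gamma(\beta-J)}{\Gamma(\nu-J)}\;{}_2F_1(-J,1-h-J;\nu-J;1)\\
&=\frac{\Gamma(h)\,\Gamma(\beta-J)\,\Gamma(J+\beta+2h-1)}{\Gamma(\beta+h)\,\Gamma(\beta+2h-1)}.
\end{aligned} \tag{B.3}
$$

Together with the reflection formula for $\Gamma(\beta-J)$, this gives (5.4).
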